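\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\title{A rotation number for contact homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Cont}{\mathrm{Cont}_{0,c}}
\newcommand{\ContH}{\overline{\mathrm{Cont}}_{0,c}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\MS}{\operatorname{SS}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dz}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
We construct a nonconstant, $C^0$-continuous, conjugation-invariant real function on the group of compactly supported contact homeomorphisms of $\R^{2n}\times S^1$. Serraille and Stojisavljevi\'c proved that this group has no dense conjugacy class, and asked whether any two of its elements are joined by a finite chain of closures of conjugacy classes. Our function shows that the answer is no. Its values on iterates show moreover that the space of weak conjugacy classes is infinite dimensional. We also treat prequantizations of cotangent bundles, and we rule out the Rokhlin property for all contact manifolds of dimension at least three with nonzero first integral cohomology.
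\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Poincar\'e's rotation number of a circle homeomorphism is both invariant under conjugation and continuous in the $C^0$-topology. In $C^0$-symplectic topology, spectral invariants and barcodes have the same two properties, see \cite{LSV21}. In contact topology the two properties are harder to reconcile, because conjugation changes the contact form. For instance, Sandon's spectral invariants on $\R^{2n}\times S^1$ become conjugation invariant only after they are rounded to integers \cite{San10}, and rounding destroys continuity. The purpose of this paper is to show that continuous conjugation invariants of contact homeomorphisms of $\R^{2n}\times S^1$ nevertheless exist.

\subsection{Rokhlin property and weak conjugacy}

Let $Y$ be a cooriented contact manifold with a Riemannian metric. We write $\Cont(Y)$ for the group of time-one maps of compactly supported contact isotopies. Its closure among compactly supported homeomorphisms, with respect to the uniform distance $d_{C^0}$, is denoted by $\ContH(Y)$. This is a topological group \cite[Lemma 2.3]{SS24}.

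There are three ways to say that the conjugacy classes of a topological group are large, each weaker than the one before.
\begin{enumerate}
\item[(a)] Some conjugacy class is dense. This is the \emph{Rokhlin property} \cite{GW08}.
\item[(b)] The extended metric $d_{cc}$ of \cite{SS24} is finite. Here $d_{cc}(f,g)$ is the least length $k$ of a chain $f=f_0,\ldots,f_k=g$ in which any two consecutive terms lie in the closure of a single conjugacy class.
\item[(c)] Any two elements are \emph{weakly conjugate} \cite{LSV21}, meaning that no continuous conjugation-invariant map to a Hausdorff space separates them.
\end{enumerate}
See \cite{LPSW24} for weak conjugacy of surface homeomorphisms.

Consider $\R^{2n}\times S^1$, where $n\geq1$ and $S^1=\R/\Z$, with the contact form $dz-\sum y_i\,dx_i$ and the flat metric. Serraille and Stojisavljevi\'c \cite[Theorem 1.3]{SS24} proved that (a) holds for $\ContH(\R^{2n+1})$ and fails for $\ContH(\R^{2n}\times S^1)$. They also showed that $d_{cc}$ is unbounded on the latter group \cite[Theorem 1.17]{SS24}, which is the strongest previous result known to us. They left open whether (b) holds \cite[Question 1.18]{SS24}. We show that even (c) fails.

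For $\phi\in\Cont(\R^{2n}\times S^1)$, let $F_\phi$ be the real function which records the total displacement of a point in the $z$-direction along an isotopy from $\id$ to $\phi$.

\begin{thm}\label{thm:main}
There is a surjective function $\rho:\ContH(\R^{2n}\times S^1)\to[0,\infty)$ with the following properties.
\begin{enumerate}
\item[1)] $\rho$ is $C^0$-continuous.
\item[2)] $\rho(hfh^{-1})=\rho(f)$ for all $f,h\in\ContH(\R^{2n}\times S^1)$.
\item[3)] $\rho(\phi)\leq\max F_\phi$ for all $\phi\in\Cont(\R^{2n}\times S^1)$.
\item[4)] Let $a\geq0$, and let $\kappa_r^a$ be the Reeb rotation by $a$, cut off outside $\{|x|,|y|\leq r\}$ as in Section \ref{sec:plateau}. Then $\rho(\kappa_r^a)\to a$ as $r\to\infty$.
\end{enumerate}
\end{thm}

In view of 3) and 4), we think of $\rho$ as a rotation number. By 1) and 2) it is constant on the closure of each conjugacy class, which answers \cite[Question 1.18]{SS24}.

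\begin{coro}
The group $\ContH(\R^{2n}\times S^1)$ contains a continuum of smooth elements, no two of which are weakly conjugate. In particular, their pairwise $d_{cc}$-distances are infinite.
\end{coro}

\subsection{The space of weak conjugacy classes}

With the quotient topology, the weak conjugacy classes of a topological group form a Hausdorff space. The functions $f\mapsto\rho(f^m)$, $m\geq1$, are continuous on this space, and they give much more information than $\rho$ alone.

\begin{thm}\label{thm:dim}
The space of weak conjugacy classes of $\ContH(\R^{2n}\times S^1)$ contains compact subsets of arbitrarily large covering dimension.
\end{thm}

The dichotomy of \cite[Theorem 1.3]{SS24} thus takes the following form: the space of weak conjugacy classes is a point for $\R^{2n+1}$, and is infinite dimensional for $\R^{2n}\times S^1$.

\subsection{Prequantization spaces}

Let $N$ be a closed connected manifold, possibly a point. Let $n\geq0$ and assume that $Q=N\times\R^n$ has positive dimension. We give $T^*Q\times S^1$ the contact form $dz-y\,dq$, and the product of an arbitrary Riemannian metric on $T^*Q$ with the flat metric on $S^1$.

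\begin{thm}\label{thm:cotangent}
Theorem \ref{thm:main} holds with $T^*Q\times S^1$ in place of $\R^{2n}\times S^1$. If $n\geq1$, so does Theorem \ref{thm:dim}.
\end{thm}

It is conjectured in \cite[Conjecture 1.23]{SS24} that $d_{cc}$ is unbounded for prequantizations $W\times S^1$ of Liouville manifolds. Theorem \ref{thm:cotangent} confirms this for cotangent bundles, where $d_{cc}$ even takes the value $+\infty$. We do not settle the conjecture for general $W$. The Rokhlin property itself, however, can be excluded in much greater generality by an elementary fixed point argument.

\begin{thm}\label{thm:soft}
Let $Y$ be a connected contact manifold with $\dim Y\geq3$ and $H^1(Y;\Z)\neq0$. Then, for every Riemannian metric on $Y$, no conjugacy class of $\ContH(Y)$ is dense.
\end{thm}

This applies to $W\times S^1$ for every connected exact symplectic manifold $W$ of positive dimension. It therefore removes the hypotheses on symplectic homology and Hofer--Zehnder capacity from \cite[Theorems 1.19 and 1.20]{SS24}. It also applies to $B(r)\times S^1$ for a ball $B(r)\subset\R^{2n}$ of any radius, which answers \cite[Question 1.6]{SS24} in the negative. So the failure of (a) does not depend on contact non-squeezing. We do not know whether the failure of (c) does.

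\begin{question}
Let $n\geq2$ and $\pi r^2<1$. Are any two elements of $\ContH(B(r)\times S^1)$ weakly conjugate?
\end{question}

\subsection{Method and related work}

We use the sheaf quantization of Guillermou, Kashiwara and Schapira \cite{GKS12}, Tamarkin's projector \cite{Tam18}, and $\Z/p$-equivariant cyclic products of kernels. Such products were used by Chiu \cite{Chi17}, following Tamarkin, to prove non-squeezing at large scale. Zhang \cite{Zha21} extracted capacities of domains from them by means of a fundamental class. Cyclic symmetry is also central in \cite{Fra16,FSZ23}. The cohomological index in Section \ref{sec:index} is modelled on these works and on \cite{FR78,Giv90}.

Write $R_c$ for the Reeb flow. The equivariant theory of \cite{FSZ23} concerns periodic chains of the map $R_{-c}\phi$, and it is conjugation invariant when $c$ is an integer. The new idea here is to use a different Reeb time $t_i$ at each of the $p$ steps, and to let $(t_0,\ldots,t_{p-1})$ range over a subcomplex of the integer cubical grid of $\R^p$ which avoids the diagonal. The effect of a conjugation can be absorbed by moving inside the faces of this complex. The effect of a $C^0$-small perturbation can be pushed along the chain and absorbed at a sparse set of steps. We choose this set equivariantly, in the spirit of the marker constructions of mean dimension theory \cite{Lin99}. The perturbation then changes the index only by a small fraction of $p$, and $\rho$ is obtained by normalizing and letting $p\to\infty$.

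\section{Preliminaries}

Until the end of Section \ref{sec:dim} we put $Y=T^*Q\times S^1$ with $Q=N\times\R^n$, and $G=\Cont(Y)$. The $\R^n$-component of $q\in Q$ is denoted by $x$.

\subsection{Displacement functions}\label{sec:displacement}

Each $\phi\in G$ has a unique lift to $T^*Q\times\R$ which is the identity over the complement of a compact subset of $T^*Q$. We identify $\phi$ with this lift. Let $\widehat G$ be the group generated by $G$ and the translations $R_c(q,y,z)=(q,y,z+c)$, $c\in\R$. Each $g\in\widehat G$ agrees with some $R_c$ near infinity in $T^*Q$. The function $F_g=z\circ g-z$ descends to $Y$, and
\begin{equation}\label{eq:cocycle}
F_{gg'}=F_g\circ g'+F_{g'}.
\end{equation}

We write $\|\cdot\|$ for the supremum norm. Let $\phi,\psi\in G$. The continuous function $F_\phi-F_\psi$ vanishes at infinity, and its values lie within $d_{C^0}(\phi,\psi)$ of $\Z$. Since $Y$ is connected,
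\begin{equation}\label{eq:C0}
\|F_\phi-F_\psi\|\leq d_{C^0}(\phi,\psi)\qquad\text{whenever } d_{C^0}(\phi,\psi)<\tfrac12 .
\end{equation}
This is the argument of \cite[Proposition 4.1]{SS24}.

\subsection{Cut-off Reeb flows}\label{sec:plateau}

Fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$, $\chi=0$ on $[2,\infty)$ and $|\chi'|\leq2$. We measure covectors $y$ using the product of a metric on $N$ and the Euclidean metric on $\R^n$. For $r\geq3$, let $\kappa_r^s\in G$ be the flow of the contact Hamiltonian
$$H_r=\chi\Big(\frac{|x|}{r}\Big)\,\chi\Big(\frac{\log|y|}{\log r}\Big).$$
It solves $\dot q=-\partial_yH_r$, $\dot y=\partial_qH_r$, $\dot z=H_r-y\,\partial_yH_r$. Hence, for $a\geq0$,
\begin{equation}\label{eq:plateau}
\|F_{\kappa_r^a}\|\leq a\Big(1+\frac2{\log r}\Big)\leq3a .
\end{equation}
Both $x$ and $|y|$ change with speed at most $2/r$. If $r\geq 2a$, a trajectory of duration $a$ which ends on $\{y=0\}$ therefore stays in $\{|y|\leq1\}$, where $\partial_yH_r=0$. So for $r\geq\max(3,2a)$ we have
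\begin{equation}\label{eq:zero}
|x\circ\kappa_r^a-x|\leq1,\qquad F_{\kappa_r^a}=a\chi(|x|/r)\ \text{ on }(\kappa_r^a)^{-1}\{y=0\}.
\end{equation}

\subsection{Kernels}

Fix an odd prime $p$ and let $\kk=\mathbb F_p$. All sheaves are sheaves of $\kk$-vector spaces, and $\kk_C$ is the constant sheaf on a closed set $C$. Let $M=Q\times\R$, with points $v=(q,z)$ and covectors $\eta=(\xi,\zeta)$.

Let $B$ be either $\R$ or a compact subset of a Euclidean space. By a \emph{kernel} over $B$ we mean an object $A=A(t,v',v)$ of $D^b(B\times M\times M)$ together with a morphism $\kk\to A$, called its \emph{unit}. \emph{Morphisms and isomorphisms of kernels are required to preserve units.} The unit of $\kk_C$ is the restriction map.

A kernel is \emph{narrow} if $|x'-x|+|z'-z|$ is bounded on its support. If one of $A,A'$ is narrow, we set
$$A\circ A'=R\pi_*\big(A(t,v'',v')\otimes A'(t,v',v)\big),$$
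where $\pi$ forgets $v'$. Its unit is the product of the two units. The map $\pi$ is proper on the support, so composition is associative and commutes with pull-back in $B$. We will use the kernels
$$\kk_\Delta=\kk_{\{v'=v\}},\qquad P=\kk_{\{q'=q,\ z'\geq z\}},\qquad P_\infty=\kk_{\{q'=q\}}.$$

We need the following facts on the microsupport $\MS$. They are proved in \cite[Chapter 5]{KS90} and collected in \cite[Section 1]{GKS12}.
\begin{enumerate}
\item[(S1)] Over an open set where $\MS(A)$ lies in the zero section, $A$ has locally constant cohomology sheaves. If $A$ is defined on $\R_s\times X$ and all covectors in $\MS(A)$ have zero $ds$-component, then $A$ is pulled back from $X$.
\item[(S2)] If a projection $\pi:X_1\times X_2\to X_2$ is proper on the support of $A$, then every covector $\eta$ in $\MS(R\pi_*A)$ comes from a covector $(0,\eta)$ in $\MS(A)$.
\item[(S3)] Let $B$ be a point or $\R$. Suppose that one of $A,A'$ is narrow, and that the nonzero covectors in its microsupport have both $M$-components nonzero. Then every covector in $\MS(A\circ A')$ has the form $(\sigma+\sigma',\eta'',-\eta)$, where $(\sigma,\eta'',-\eta')\in\MS(A)$ and $(\sigma',\eta',-\eta)\in\MS(A')$.
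\item[(S4)] If $(\eta',-\eta)\in\MS(P)$, then either $\eta'=\eta$ in $T^*M$ and $\zeta>0$, or $\xi'=\xi$ and $\zeta'=\zeta=0$. For $P_\infty$ only the second case occurs. For $\kk_\Delta$ one always has $\eta'=\eta$.
\end{enumerate}

\subsection{Sheaf quantization}

Identify $T^*Q\times\R$ with $\{\zeta>0\}/\R_{>0}$ by $y=-\xi/\zeta$. An element $g\in\widehat G$ lifts to a homogeneous symplectomorphism of $\{\zeta>0\}$. If $g=R_c$ near infinity, this lift extends smoothly to $T^*M\setminus0$ by the translation $z\mapsto z+c$.

Let $\phi_s$ be a compactly supported contact isotopy of $Y$ with $\phi_0=\id$, stationary for $s\notin[0,1]$, and let $H_s$ be its Hamiltonian. Its lift $\Phi_s$ is generated by the homogeneous Hamiltonian $h_s$ which equals $\zeta H_s$ on $\{\zeta>0\}$ and vanishes on $\{\zeta\leq0\}$.

\begin{thm}[{\cite[Proposition 3.2, Theorem 3.7]{GKS12}}]
There is a unique locally bounded complex $K$ on $\R\times M\times M$ such that $K|_{s=0}\cong\kk_\Delta$ and every nonzero covector in $\MS(K)$ has the form
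$$\big(-h_s(\Phi_s\eta)\,ds,\ \Phi_s\eta,\ -\eta\big),\qquad\eta\neq0.$$
\end{thm}

By (S1), $K$ is independent of $s$ where $|x'-x|+|z'-z|$ is large, so it vanishes there. It is also independent of $s$ for $q$ outside a compact set, for $s<0$, and for $s>1$. By uniqueness it is invariant under simultaneous integer translation of $z$ and $z'$. Thus $K$ is bounded and narrow. By (S1) and (S2), its direct image under the projection which forgets $v'$ is the constant sheaf. Hence $K$ has a unique unit extending that of $\kk_\Delta$.

We write $K_\phi=K|_{s=1}$, the isotopy being understood, and we define $K_{\phi^{-1}}$ using the isotopy $\phi_s^{-1}$.

\begin{lemma}\label{lem:identities}
There are isomorphisms of kernels
$$K_\phi\circ K_{\phi^{-1}}\cong\kk_\Delta,\qquad K_\phi\circ P\cong P\circ K_\phi,\qquad P_\infty\circ K_\phi\cong P_\infty .$$
\end{lemma}

\begin{proof}
Let $\overline K$ be the kernel over $\R$ associated to $\phi_s^{-1}$. The corresponding Hamiltonian is $-h_s\circ\Phi_s$. Let $A$ be $\kk_\Delta$ or $P$. By (S3), the $ds$-component of a covector in $\MS(K\circ A\circ\overline K)$ equals
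$$h_s(\Phi_s\eta)-h_s(\Phi_s\eta')\qquad\text{for some }(\eta',-\eta)\in\MS(A),$$
where a zero covector contributes $0$. By (S4) this difference vanishes. In the same way, the $ds$-component vanishes on $\MS(P_\infty\circ K)$.

By (S1), each of these three complexes is the pull-back of its restriction to $s=0$. Restriction to $s=0$ is then bijective on $H^0$, so its unit is pulled back as well. Comparing $s=0$ with $s=1$ gives the first and third isomorphisms, together with $K_\phi\circ P\circ K_{\phi^{-1}}\cong P$. For the second, compose on the right with $K_\phi$ and apply the first isomorphism to $\phi^{-1}$.
\end{proof}

\subsection{Families and comparison of kernels}

Let $B$ be compact. A \emph{family} over $B$ is a finite word $g$ whose letters are of two kinds: elements of $G$, each with a chosen isotopy, and translations $R_c$, where $c:B\to\R$ is continuous. It defines elements $g(t)\in\widehat G$ for $t\in B$, and a function $F_g$ on $B\times Y$.

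Put $K_{R_c}=\kk_{\{q'=q,\ z'=z+c(t)\}}$. Let $K_g$ be the composition of the kernels of the letters of $g$, and set
$$L_g=P\circ K_g .$$
Lemma \ref{lem:identities} is evident for the letters $R_c$, so it holds for all families.

By (S3), the nonzero part of the microsupport of $K_g|_t$ lies in the twisted graph of the homogeneous lift of $g(t)$. So $K_g|_t$ is locally constant on the set $\{z'-z>\max F_{g(t)}\}$. It is also locally constant on $\{(x'-x)\cdot\nu>\|x\circ g(t)-x\|\}$ for each unit vector $\nu\in\R^n$. These sets are connected and $K_g$ is narrow, so it vanishes on them. In other words,
\begin{equation}\label{eq:support}
z'-z\leq\max F_{g(t)}\quad\text{and}\quad|x'-x|\leq\|x\circ g(t)-x\|\qquad\text{on the support of }K_g|_t .
\end{equation}

The next lemma is our only source of $C^0$-estimates. For related estimates on quantizations of $C^0$-small contactomorphisms, see \cite{AIKL25}.

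\begin{lemma}\label{lem:comparison}
If $g,g'$ are families over $B$ and $F_g\leq F_{g'}$, then there is a morphism of kernels $L_g\to L_{g'}$.
\end{lemma}

\begin{proof}
Suppose first that $g'=\id$, and let $D=\{z'\geq z\}$. The restriction $P_\infty\to P$ induces a morphism
$$P_\infty\cong P_\infty\circ K_g\longrightarrow L_g .$$
The stalk of its cone at $(t,v',v)$ only involves stalks of $K_g$ at points $(t,(q',z''),v)$ with $z''>z'$. When $z'\geq z$, these vanish by \eqref{eq:support}. So the morphism is invertible over $D$, and we obtain
$$L_g\longrightarrow L_g\otimes\kk_D\cong P_\infty\otimes\kk_D=P .$$
All of these arrows preserve units.

In general, the family $g''=gg'^{-1}$ satisfies $F_{g''}\leq0$ by \eqref{eq:cocycle}. We then take $L_g\cong L_{g''}\circ K_{g'}\to P\circ K_{g'}=L_{g'}$.
\end{proof}

\section{The cyclic index}\label{sec:index}

\subsection{Definition of the index}

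We index the coordinates of $\R^p$ and $M^p$ by integers modulo $p$. The generator $\tau$ of $\Z_p=\Z/p$ acts on both spaces by the shift, $(\tau t)_i=t_{i+1}$. A \emph{base} is a compact invariant set $B\subset\R^p$ disjoint from the diagonal. Since $p$ is prime, the action on a base is free.

On the quotient of a free $\Z_p$-space, let $u\in H^2(\,\cdot\,;\kk)$ be the Euler class of the complex line bundle given by the character $\tau\mapsto\exp(2\pi\sqrt{-1}/p)$. The $j$-th power of this character gives the class $ju$.

Let $A$ be a bounded complex of sheaves on a locally compact free $\Z_p$-space $E$. Cyclic permutation of the factors, with Koszul signs, makes $\bigotimes_{i=0}^{p-1}(\tau^i)^*A$ an equivariant complex. It therefore descends to a complex $\mathcal N(A)$ on $E/\Z_p$. Since $\kk$ is a field, $\mathcal N$ preserves quasi-isomorphisms, and so it defines a (non-additive) functor of derived categories. It sends $\kk$ to $\kk$, commutes with tensor products and with equivariant pull-backs, and satisfies $\mathcal N(\tau^*A)\cong\mathcal N(A)$.

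Call a kernel $A$ over a base $B$ \emph{admissible} if $|x'-x|$ and $z-z'$ are bounded from above on its support. Narrow kernels and the kernels $L_g$ are admissible. On $X=(B\times M^p)/\Z_p$ consider the complex
$$A^{\cyc}=\mathcal N\big(A(t,v_1,v_0)\big),$$
whose pull-back to $B\times M^p$ is $\bigotimes_iA(\tau^it,v_{i+1},v_i)$. The unit of $A$ gives a morphism $\kk_X\to A^{\cyc}$.

The differences $z_i-z_{i+1}$ add up to zero. Hence, for large $C$, the complex $A^{\cyc}$ is supported in the set $X_C$ on which the points $(x_i,z_i)$ are pairwise at distance at most $C$. The barycentre map
$$\beta=\frac1p\sum_i(x_i,z_i):X_C\to\R^{n+1}$$
is proper. Let $\theta(A)$ be the image of the generator under
$$H_c^{n+1}(\R^{n+1};\kk)\xrightarrow{\ \beta^*\ }H_c^{n+1}(X_C;\kk)\xrightarrow{\ \text{unit}\ }H_c^{n+1}(X_C;A^{\cyc})=H_c^{n+1}(X;A^{\cyc}).$$
It does not depend on $C$.

\begin{dfn}
We set $\ind(A)=\min\{j\geq0\mid u^j\theta(A)=0\}$. For a family $g$ we set $\ind(g)=\ind(L_g)$.
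\end{dfn}

A base maps equivariantly to the unit sphere $S^{p-2}$ of the quotient of $\R^p$ by the diagonal. On the lens space $S^{p-2}/\Z_p$, the class $u^j$ vanishes if and only if $j\geq(p-1)/2$. In particular, $\ind(A)\leq(p-1)/2$.

\subsection{Properties of the index}

We call an invariant subset of $\R^p$ \emph{split} if it admits a continuous equivariant map to $\Z_p$.

\begin{prop}\label{prop:index}
Let $g,g'$ be families over a base $B$.
\begin{enumerate}
\item[1)] If there is a morphism of admissible kernels $A\to A'$, then $\ind(A')\leq\ind(A)$. In particular, $F_g\leq F_{g'}$ implies $\ind(g')\leq\ind(g)$, and $\ind(g)$ depends only on the map $t\mapsto g(t)$.
\item[2)] If $\sigma:B'\to B$ is a continuous equivariant map of bases, then $\ind(\sigma^*g)\leq\ind(g)$.
\item[3)] If $B'\subset B$ is a base and $B\setminus B'$ is a union of at most $d$ split sets, then $\ind(g)\leq\ind(g|_{B'})+(d+1)/2$.
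\item[4)] $\ind(gg')=\ind((\tau^*g')\,g)$. In particular, $\ind(R_{-c\circ\tau}\,g\,R_c)=\ind(g)$ for every continuous $c:B\to\R$.
\item[5)] $\ind(\id)$ is the least $j$ such that $u^j=0$ on $B/\Z_p$.
\end{enumerate}
\end{prop}

\begin{proof}
1) The induced morphism $A^{\cyc}\to A'^{\cyc}$ sends $u^j\theta(A)$ to $u^j\theta(A')$. The rest follows from Lemma \ref{lem:comparison}.

2) The map $\sigma$ induces a proper map $X'\to X$, and pull-back by this map preserves $u$ and $\theta$.

3) Write a nonempty split set as $S=\bigsqcup_i\tau^iS_0$, with $S_0$ open and closed in $S$. The open set $\{t\mid\operatorname{dist}(t,S_0)<\operatorname{dist}(t,S\setminus S_0)\}$ contains $S_0$, and its translates are pairwise disjoint. So every split set lies in an open split set. An invariant partition of unity then gives an equivariant map from $U=B\setminus B'$ to a join of at most $d$ copies of $\Z_p$. This join is a free complex of dimension at most $d-1$. Hence $u^k=0$ on $U/\Z_p$ for some $k\leq(d+1)/2$.

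Let $j=\ind(g|_{B'})$. The class $u^j\theta(L_g)$ restricts to zero on the part of $X$ over $B'$. So it comes from the compactly supported cohomology of the open part of $X$ over $U$, on which $u^k$ acts by zero.

4) Put $A=L_g$ and $A'=K_{g'}$. Then $A\circ A'=L_{gg'}$, and $(\tau^*A')\circ A\cong L_{(\tau^*g')g}$ by Lemma \ref{lem:identities}. On $\widehat X=(B\times M^p\times M^p)/\Z_p$, with coordinates $(t,v_i,v_i')$, consider
$$\mathcal E=\mathcal N\big(A(t,v_1,v_0')\otimes A'(t,v_0',v_0)\big)\cong\mathcal N\big(A'(\tau t,v_1',v_1)\otimes A(t,v_1,v_0')\big).$$
Let $\pi_1,\pi_2:\widehat X\to X$ forget the $v_i'$ and the $v_i$, respectively. On the support of $\mathcal E$, all $2p$ points are at bounded distance from each other, so both maps are proper there.

Apply $\mathcal N$ to the adjunction morphism
$$(A\circ A')(t,v_1,v_0)\to A(t,v_1,v_0')\otimes A'(t,v_0',v_0).$$
This gives $\pi_1^*(A\circ A')^{\cyc}\to\mathcal E$, and hence a unit-preserving morphism $(A\circ A')^{\cyc}\to R\pi_{1*}\mathcal E$. On stalks it is the K\"unneth map, so it is an isomorphism. In the same way, $((\tau^*A')\circ A)^{\cyc}\cong R\pi_{2*}\mathcal E$.

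The two cohomology groups are thus identified with $H_c^*(\widehat X;\mathcal E)$, compatibly with $u$. The two classes $\theta$ are obtained from the unit of $\mathcal E$ by means of $\beta\circ\pi_1$ and $\beta\circ\pi_2$. On a set where the $2p$ points are at bounded distance, the linear homotopy between these maps is proper. So the two classes agree.

5) The inequalities $z_{i+1}\geq z_i$ force all $z_i$ to be equal. So $P^{\cyc}$ is the constant sheaf on $(B/\Z_p)\times M$, embedded diagonally, and the claim follows from the K\"unneth formula.
\end{proof}

\subsection{Definition of the rotation number}

For $c\in\R$, let $\dz c$ be the distance from $c$ to $\Z$. For $t\in\R^p$, put
$$t^-=\sum_i\lfloor t_i\rfloor,\qquad t^+=\sum_i\lceil t_i\rceil .$$
These functions are integer valued; $t^-$ is upper semicontinuous and $t^+$ is lower semicontinuous. For an integer $l\geq0$, let
$$Z_l=\{t\in\R^p\mid lp<t^-,\ \ t^+<(l+1)p\}.$$
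This set is closed, invariant and disjoint from the diagonal.

\begin{lemma}\label{lem:split}
The level sets of $t^+$ and of $t^-$ in $Z_l$ are split, and so is the set $\{t\in Z_l\mid\max_i\dz{t_i}<1/4\}$.
\end{lemma}

\begin{proof}
On a level set of $t^+$, the lower semicontinuous functions $\lceil t_i\rceil$ have constant sum, so each of them is locally constant. Thus rounding up is a continuous equivariant map to the set of integer vectors whose sum lies strictly between $lp$ and $(l+1)p$. The latter is a discrete free $\Z_p$-set, so it is split. In the other two cases, round down or round to the nearest integer.
\end{proof}

\begin{dfn}
For $\phi\in G$, let $I_{l,p}(\phi)$ be the largest value of $\ind(R_{-t_0}\phi)$ over all bases $B\subset Z_l$. With $p$ running over the odd primes, set
$$\rho_l(\phi)=\limsup_{p\to\infty}\Big(1-\frac2p\,I_{l,p}(\phi)\Big)\in[0,1],\qquad\rho(\phi)=\sum_{l\geq0}\rho_l(\phi).$$
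\end{dfn}

Only finitely many terms of this sum are nonzero, by the following estimate.

\begin{prop}\label{prop:upper}
Let $\phi\in G$ and $a=\max F_\phi$. Then $\rho_l(\phi)\leq\max(0,a-l)$ for all $l$. Consequently $\rho(\phi)\leq a$.
\end{prop}

\begin{proof}
The set $\Sigma=\{t\mid\min_it_i=l,\ \max_it_i=l+1\}$ lies in $Z_l$. Since $\max-\min$ is a norm on the quotient of $\R^p$ by the diagonal, $\Sigma$ is equivariantly homeomorphic to $S^{p-2}$. So $\ind(\id|_\Sigma)=(p-1)/2$.

Let $B=\{t\in\Sigma\mid t^-\geq ap\}$ and $d=p\max(0,a-l)$. The function $t^-$ takes at most $d$ values on $\Sigma\setminus B$. Lemma \ref{lem:split} and Proposition \ref{prop:index} give $\ind(\id|_B)\geq(p-d)/2-1$.

Put $\bar t=\frac1p\sum_it_i$ and $c(t)=-\frac1p\sum_{i=0}^{p-1}i\,t_i$. Then $c\circ\tau-c=\bar t-t_0$, and $\bar t\geq a$ on $B$. By 1) and 4) of Proposition \ref{prop:index}, over $B$ we have
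$$\ind(R_{-t_0}\phi)\geq\ind(R_{a-t_0})=\ind(R_{a-\bar t})\geq\ind(\id)\geq\frac{p-d}2-1 .$$
This proves the bound on $\rho_l$. The bound on $\rho$ follows because $a\geq0$ and $\rho_l\leq1$.
\end{proof}

\section{Conjugation invariance and $C^0$-continuity}

\subsection{Conjugation invariance}

\begin{prop}\label{prop:conj}
For all $\phi,h\in G$ we have $I_{l,p}(h\phi h^{-1})=I_{l,p}(\phi)$.
\end{prop}

\begin{proof}
Assume first that $|\partial_zF_h|\leq1/2$. Define $\sigma:\R^p\to\R^p$ by $\sigma_i(t)=t_i+\dz{t_i}$. This map is continuous and equivariant. It sends $Z_l$ into itself, because $t_i\leq\sigma_i\leq\lceil t_i\rceil$. As $F_h$ is $1$-periodic in $z$,
$$F_h\circ R_{-\sigma_0}-F_h\leq\tfrac12\dz{\sigma_0}\leq\dz{t_0}=\sigma_0-t_0 .$$
By \eqref{eq:cocycle}, this gives $F_{hR_{-\sigma_0}\psi}\leq F_{R_{-t_0}h\psi}$ for every $\psi\in G$. Over any base $B\subset Z_l$, Proposition \ref{prop:index} now yields
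$$\ind(R_{-t_0}h\psi)\leq\ind(hR_{-\sigma_0}\psi)=\ind(R_{-\sigma_1}\psi h)\leq I_{l,p}(\psi h).$$
In the last step we used the equivariant map $\tau\circ\sigma:B\to Z_l$. Taking $\psi=\phi h^{-1}$, we obtain $I_{l,p}(h\phi h^{-1})\leq I_{l,p}(\phi)$ for all $\phi$.

By subdividing an isotopy, any $h\in G$ can be written as a product of elements of the above kind. So the inequality holds for all $h$ and $\phi$. Applying it to $h^{-1}$ and $h\phi h^{-1}$ gives equality.
\end{proof}

\subsection{Sparse markers}

We wish to increase a coordinate of $t$ by a definite amount in every long block of indices, while increasing $t^+$ only slightly. Away from the integer vectors, this can be done continuously and equivariantly.

\begin{lemma}\label{lem:markers}
Let $m\geq2$ be an integer and $\Omega=\{t\in\R^p\mid\max_i\dz{t_i}\geq1/4\}$. There is a continuous equivariant map $e:\Omega\to[0,\infty)^p$ such that, for every $t\in\Omega$:
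\begin{enumerate}
\item[1)] $(t+e(t))^+\leq t^++2p/m$;
\item[2)] among any $2m$ consecutive integers there is an $i$ with $e_i(t)\geq1/32$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda_i=\min(1,\max(0,2-8\dz{t_i}))$. Thus $\lambda_i=1$ if $\dz{t_i}\leq1/8$, and $\lambda_i=0$ if $\dz{t_i}\geq1/4$. Put
$$D_i=\sum_{j=0}^{p-1}\lambda_i\lambda_{i-1}\cdots\lambda_{i-j}.$$
At each point of $\Omega$ some $\lambda_j$ vanishes, and therefore
\begin{equation}\label{eq:counter}
D_i=\lambda_i(D_{i-1}+1).
\end{equation}
Define
$$\mu_i=\max\Big(0,\ 1-\operatorname{dist}(D_i,m\Z)-8\max_{0\leq j<m}\dz{t_{i-j}}\Big),\qquad e_i=\dz{t_i}+\mu_i .$$
The map $e$ is continuous and equivariant.

Suppose that $\mu_i>0$. Then $\lambda_{i-j}=1$ for $0\leq j<m$, and \eqref{eq:counter} gives $D_{i-j}=D_i-j$ for these $j$. At most two of these $m$ numbers are at distance less than $1$ from $m\Z$. Apply this to the last index with $\mu_i>0$ in a given block of $m$ consecutive integers. It follows that the block contains at most two such indices. Averaging over blocks, at most $2p/m$ of the numbers $\mu_0,\ldots,\mu_{p-1}$ are nonzero. Since $t_i+\dz{t_i}\leq\lceil t_i\rceil$ and $\mu_i\leq1$, this proves 1).

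For 2), we may assume that $\dz{t_i}<1/32$ throughout the block. By \eqref{eq:counter}, $D_i$ then increases by $1$ at each step. So some $i$ in the second half of the block satisfies $\operatorname{dist}(D_i,m\Z)\leq1/2$. For this index, $\mu_i\geq1-\frac12-\frac14=\frac14$.
\end{proof}

\subsection{Continuity}

Let $C_0(Y)$ be the space of continuous functions on $Y$ which vanish at infinity. The constant $\varepsilon$ below involves no derivatives, which is what will allow us to pass to homeomorphisms.

\begin{prop}\label{prop:cont}
For every $F\in C_0(Y)$ and every integer $m\geq2$, there is $\varepsilon>0$ with the following property. If $\phi,\psi\in G$ satisfy $\|F_\phi-F\|\leq\varepsilon$ and $\|F_\psi-F\|\leq\varepsilon$, then for all $l$ and $p$
$$|I_{l,p}(\phi)-I_{l,p}(\psi)|\leq\frac pm+1 .$$
In particular, $|\rho_l(\phi)-\rho_l(\psi)|\leq2/m$.
\end{prop}

\begin{proof}
For $c\geq0$, put
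$$f(c)=c+2\varepsilon+\sup_{0\leq c'\leq c}\|F\circ R_{c'}-F\| .$$
This function is increasing in $c$ and continuous in $(c,\varepsilon)$, and it vanishes at $c=\varepsilon=0$. We can therefore choose $\varepsilon>0$ so small that the $(2m+1)$-st iterate of $f$ satisfies
\begin{equation}\label{eq:iterate}
f^{2m+1}(0)\leq1/32 .
\end{equation}
For $\phi,\psi$ as in the statement and $c\geq0$, we have
\begin{equation}\label{eq:error}
F_{\phi R_c}=c+F_\phi\circ R_c\leq F_\psi+f(c).
\end{equation}

\textbf{Reduction to a smaller base.} Let $B\subset Z_l$ be a base, and put
$$B'=\{t\in B\cap\Omega\mid t^++2p/m<(l+1)p\}.$$
This set is closed, since $t^+$ is integer valued and lower semicontinuous. By Lemma \ref{lem:split}, $B\setminus B'$ is a union of at most $2p/m+1$ split sets. Hence
\begin{equation}\label{eq:cut}
\ind(R_{-t_0}\psi|_B)\leq\ind(R_{-t_0}\psi|_{B'})+\frac pm+1 .
\end{equation}
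By Lemma \ref{lem:markers}, the equivariant map $\sigma(t)=t+e(t)$ sends $B'$ into $Z_l$.

\textbf{Absorbing the error.} For $t\in B'$, define
$$T_i(c)=\max\big(0,f(c)-e_i(t)\big),\qquad c_i(t)=T_{i-1}\circ\cdots\circ T_{i-2m}(0).$$
The functions $c_i$ are continuous and nonnegative, and $c_1=c_0\circ\tau$. We claim that $c_1=T_0(c_0)$, that is,
$$T_0\circ\cdots\circ T_{1-2m}(0)=T_0\circ\cdots\circ T_{1-2m}\circ T_{-2m}(0).$$
Choose $j$ with $1-2m\leq j\leq0$ and $e_j\geq1/32$. On both sides, the argument passed to $T_j$ is at most $f^{2m}(0)$. By \eqref{eq:iterate}, $T_j$ returns $0$ on both sides, and the claim follows. In particular, $f(c_0)\leq c_1+e_0$.

Consider the family $g=R_{-c_1}R_{-\sigma_0}\,\phi\,R_{c_0}$ over $B'$. By \eqref{eq:error},
$$F_g\leq-c_1-t_0-e_0+F_\psi+f(c_0)\leq F_\psi-t_0 .$$
Parts 1), 4) and 2) of Proposition \ref{prop:index}, in this order, give
$$\ind(R_{-t_0}\psi|_{B'})\leq\ind(g)=\ind(R_{-\sigma_0}\phi)\leq I_{l,p}(\phi).$$
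Together with \eqref{eq:cut}, this shows $I_{l,p}(\psi)\leq I_{l,p}(\phi)+p/m+1$. The hypotheses are symmetric in $\phi$ and $\psi$, so the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We continue to work on $Y=T^*Q\times S^1$, so that this section and the next one also prove Theorem \ref{thm:cotangent}. It remains to show that $\rho$ is not identically zero.

\subsection{The rotation number of a cut-off Reeb flow}

\begin{lemma}\label{lem:model}
Let $a>0$, $r\geq\max(3,2a)$ and $\phi=\kappa_r^a$. There is a morphism of kernels $\kk_C\to L_\phi$, where
$$C=\{|x'-x|\leq1,\ \ z'-z\geq a\chi(|x|/r)\}\subset M\times M .$$
\end{lemma}

\begin{proof}
Let $\pi:M\times M\to\R\times M$ forget $q'$. It is proper on the support of $L_\phi$. By (S2) and (S3), a covector in $\MS(R\pi_*L_\phi)$ comes from a pair $(\eta'',-\eta')\in\MS(P)$, $(\eta',-\eta)\in\MS(K_\phi)$ with $\xi''=0$. We apply (S4). If $\zeta''=0$, then $\eta''$ and $\eta'$ vanish, and hence so does $\eta$. Otherwise, $\eta''=\eta'$ represents a point of $\{y=0\}$ and $\eta$ represents its preimage under $\phi$. In that case $z'-z=a\chi(|x|/r)$, by \eqref{eq:zero}.

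It follows that $R\pi_*L_\phi$ is locally constant on the connected open set $U=\{z'-z<a\chi(|x|/r)\}$. It vanishes where $z'-z$ is very negative, so it vanishes on $U$. Thus $H^0(\pi^{-1}U;L_\phi)=0$, and the unit of $L_\phi$ factors through $\kk_{\{z'-z\geq a\chi(|x|/r)\}}$.

Finally, $L_\phi$ is supported in $\{|x'-x|\leq1\}$ by \eqref{eq:zero} and \eqref{eq:support}. Tensoring the factorization with the constant sheaf on this set gives the morphism.
\end{proof}

\begin{prop}\label{prop:lower}
For every $a\geq0$ we have $\lim_{r\to\infty}\rho(\kappa_r^a)=a$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:upper} and \eqref{eq:plateau}, the upper limit is at most $a$. For the lower limit, fix an integer $0\leq l<a$ and a real number $b$ with $l<b<\min(a,l+1)$. Put $\delta=1-b/a$, and let $r\geq\max(3,2a,\delta^{-1/2})$.

Let $B\subset Z_l$ be a base, and put $B'=\{t\in B\mid t^+\leq bp\}$. Over $B'$, consider the admissible kernel $A=K_{R_{-t_0}}\circ\kk_C$. By Lemma \ref{lem:model}, it has a morphism to $L_{R_{-t_0}\kappa_r^a}$. The function $t^+$ takes at most $(l+1-b)p$ values on $B\setminus B'$. Hence
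\begin{equation}\label{eq:lowercut}
\ind(R_{-t_0}\kappa_r^a|_B)\leq\ind(A)+\frac{(l+1-b)p+1}2 .
\end{equation}

The complex $A^{\cyc}$ is the constant sheaf on the closed set $S\subset(B'\times M^p)/\Z_p$ defined by
$$|x_{i+1}-x_i|\leq1,\qquad z_{i+1}-z_i\geq a\chi(|x_i|/r)-t_i\qquad\text{for all }i.$$
Summing the second inequality over $i$ gives $a\sum_i\chi(|x_i|/r)\leq\sum_it_i\leq bp$. So at most $bp/a$ of the points $x_i$ satisfy $|x_i|\leq r$. If $n=0$, this means that $S$ is empty and $\ind(A)=0$. In general, on $S$ we have
\begin{equation}\label{eq:slow}
\sum_i|x_i|^2\geq\delta pr^2,\qquad\sum_i|x_{i+1}-x_i|^2\leq p .
\end{equation}

Consider the Fourier coefficients $\widehat x_j=\sum_ix_i\exp(-2\pi\sqrt{-1}\,ij/p)\in\mathbb C^n$, and put $J=\lfloor p/(4r\sqrt\delta)\rfloor\leq p/4$. Suppose that $\widehat x_0=\cdots=\widehat x_J=0$ at some point of $S$. Since the $x_i$ are real, $\widehat x_j=0$ for all $|j|\leq J$. We have $2\sin(\pi j/p)\geq4j/p$ for $0\leq j\leq p/2$, so Parseval's identity gives
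$$\sum_i|x_{i+1}-x_i|^2\geq\Big(\frac{4(J+1)}p\Big)^2\sum_i|x_i|^2>p .$$
This contradicts \eqref{eq:slow}. Therefore $(\widehat x_1,\ldots,\widehat x_J)$ has no zero on $S\cap\beta^{-1}(0)$. As $\beta$ is proper on $S$, it has no zero on $O=S\cap\beta^{-1}(V)$ for some open ball $V$ around $0\in\R^{n+1}$.

The shift multiplies $\widehat x_j$ by $\exp(2\pi\sqrt{-1}\,j/p)$. Thus $(\widehat x_1,\ldots,\widehat x_J)$ is a section of a sum of $nJ$ line bundles, whose Euler class is $\pm(J!)^nu^{nJ}$. Since $J<p$, we conclude that $u^{nJ}=0$ on $O$. The generator of $H_c^{n+1}(\R^{n+1};\kk)$ comes from $H_c^{n+1}(V;\kk)$, so $\theta(A)$ comes from $H_c^{n+1}(O;\kk)$. It follows that $\ind(A)\leq nJ$.

Substituting this into \eqref{eq:lowercut} and letting $p\to\infty$, we find
$$\rho_l(\kappa_r^a)\geq b-l-\frac n{2r\sqrt\delta}.$$
Now let $r\to\infty$, and then let $b\to\min(a,l+1)$. This gives $\liminf_r\rho_l(\kappa_r^a)\geq\min(a-l,1)$. The sum of these bounds over $0\leq l<a$ is $a$.
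\end{proof}

\subsection{Extension to homeomorphisms}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal F$ be the closure of $\{F_\phi\mid\phi\in G\}$ in $C_0(Y)$. By Proposition \ref{prop:cont}, $\rho_l(\phi)$ has a limit as $F_\phi$ tends to any given point of $\mathcal F$. So $\rho_l(\phi)$ is the value at $F_\phi$ of a continuous function on $\mathcal F$. By Proposition \ref{prop:upper}, this function vanishes at all $F$ with $\|F\|<l$, so the sum over $l$ is locally finite. We obtain a continuous function $\varrho:\mathcal F\to[0,\infty)$ such that
\begin{equation}\label{eq:factor}
\rho(\phi)=\varrho(F_\phi)\qquad\text{for all }\phi\in G .
\end{equation}

By \eqref{eq:C0}, the map $\phi\mapsto F_\phi$ extends to a continuous map $\ContH(Y)\to\mathcal F$. Formula \eqref{eq:factor} then extends $\rho$ continuously to $\ContH(Y)$, which gives 1). Property 2) holds on $G\times G$ by Proposition \ref{prop:conj}. It holds in general because $G$ is dense in the topological group $\ContH(Y)$. Properties 3) and 4) are Propositions \ref{prop:upper} and \ref{prop:lower}. Finally, $G$ is connected, $\rho(\id)=0$, and $\rho$ is unbounded on $G$ by 4). Hence $\rho(G)=[0,\infty)$.
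\end{proof}

\section{Proof of Theorem \ref{thm:dim}}\label{sec:dim}

In this section $n\geq1$. We first show that $\rho$ is bounded along the iterates of a given element. Put $U_r=\{|x|<r,\ |y|<r\}\subset Y$.

\begin{lemma}\label{lem:iterates}
Let $\phi,\psi,h\in G$.
\begin{enumerate}
\item[1)] $|\rho(h\phi h^{-1}\psi)-\rho(\psi)|\leq\|F_\phi\|+1$.
\item[2)] If $\phi$ is the time-one map of an isotopy supported in $U_r$, then for all $m\geq1$
$$|\rho(\phi^m\psi)-\rho(\psi)|\leq\|F_\phi\|+32r^2+3 .$$
\end{enumerate}
\end{lemma}

\begin{proof}
1) By conjugation invariance we may take $h=\id$. Let $k=\lceil\|F_\phi\|\rceil$. Then $F_{\phi\psi}-k\leq F_\psi$ and $Z_{l+k}=Z_l+(k,\ldots,k)$. Proposition \ref{prop:index} gives $I_{l,p}(\psi)\leq I_{l+k,p}(\phi\psi)$. Thus $\rho_{l+k}(\phi\psi)\leq\rho_l(\psi)$, and so $\rho(\phi\psi)\leq\rho(\psi)+k$. For the opposite bound, apply this to $\phi^{-1}$ and $\phi\psi$, noting that $\|F_{\phi^{-1}}\|=\|F_\phi\|$.

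2) We use a standard displacement identity, compare \cite{BIP08}. Let $y_1$ be the coordinate dual to $x_1$, and let $T\in G$ be the time-one map of the Hamiltonian
$$H=-2ry_1\,\chi\Big(\frac{|y|}r\Big)\,\chi\Big(\frac{|x|}{2r(m+1)}\Big).$$
Since $|H-y\,\partial_yH|\leq16r^2$, we have $\|F_T\|\leq16r^2$. For $0\leq i<m$, the restriction of $T^i$ to $U_r$ is the translation by $2ri$ in $x_1$, with zero $z$-displacement. So the maps $\phi_i=T^i\phi T^{-i}$, $0\leq i<m$, have disjoint supports, and their product $\Pi$ satisfies $\|F_\Pi\|=\|F_\phi\|$. With $\Theta=\prod_{i=0}^{m-1}\phi_i^{\,m-1-i}$, we have
$$\Theta\,T\Theta^{-1}T^{-1}=\phi_0^{m-1}\phi_1^{-1}\cdots\phi_{m-1}^{-1}.$$
Hence $\phi^m=(\Theta T\Theta^{-1})\,T^{-1}\,\Pi$, and we apply 1) to each of the three factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
We construct inductively numbers $a_i>0$, $r_i\geq3$ and integers $m_i\geq1$ such that, for every $k$, the maps
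$$\phi_s=\kappa_{r_1}^{a_1s_1}\cdots\kappa_{r_k}^{a_ks_k},\qquad s\in[0,1]^k,$$
satisfy
\begin{equation}\label{eq:faces}
\max_{s_i=0}\rho(\phi_s^{m_i})<\min_{s_i=1}\rho(\phi_s^{m_i})\qquad\text{for }1\leq i\leq k .
\end{equation}

For $k=0$ there is nothing to prove. Suppose that \eqref{eq:faces} holds for some $k$. Choose $r_*\geq3$ such that $U_{r_*}$ contains the supports of $H_{r_1},\ldots,H_{r_k}$. For $r\geq r_*$, the flow $\kappa_r$ is the Reeb flow on $U_{r_*}$, so it commutes with every $\phi_s$. By \eqref{eq:cocycle} and \eqref{eq:plateau}, the displacement functions of $(\phi_s\kappa_r^a)^{m_i}$ and $\phi_s^{m_i}$ differ by at most $3m_ia$.

The function $\varrho$ in \eqref{eq:factor} is continuous, and the functions $F_{\phi_s^{m_i}}$ form a compact subset of $\mathcal F$. Hence there is $a_{k+1}>0$ such that the first $k$ inequalities \eqref{eq:faces} hold for the enlarged family, for every choice of $r_{k+1}\geq r_*$.

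By Lemma \ref{lem:iterates}, there is a constant $C$ such that $|\rho(\phi_s^m\psi)-\rho(\psi)|\leq C$ for all $s\in[0,1]^k$, $m\geq1$ and $\psi\in G$. Choose $m=m_{k+1}$ with $ma_{k+1}>2C$. By Proposition \ref{prop:lower}, we can then choose $r=r_{k+1}\geq r_*$ with $\rho(\kappa_r^{ma_{k+1}})>2C$. For all $s,s'\in[0,1]^k$ we get
$$\rho(\phi_s^m)\leq C<\rho\big((\phi_{s'}\kappa_r^{a_{k+1}})^m\big).$$
This is the remaining inequality, and the induction is complete.

Let $\mathcal X$ be the image of $[0,1]^k$ in the space of weak conjugacy classes. It is compact and Hausdorff. By \eqref{eq:faces}, the images $A_i^0$ and $A_i^1$ of the faces $\{s_i=0\}$ and $\{s_i=1\}$ are disjoint. So the sets $\mathcal X\setminus\bigcup_iA_i^{\epsilon_i}$, $\epsilon\in\{0,1\}^k$, form an open cover of $\mathcal X$. Any finite open refinement of it pulls back to an open cover of the cube in which no member meets two opposite faces. By Lebesgue's covering theorem, some $k+1$ members have a common point. Thus $\dim\mathcal X\geq k$.
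\end{proof}

\section{Proof of Theorem \ref{thm:soft}}

This section is independent of the previous ones.

\begin{proof}
Since $H^1(Y;\Z)\neq0$, there is a continuous map $\vartheta:Y\to S^1$ which has nonzero degree on some loop.

\textbf{An integer invariant.} Let $f\in\ContH(Y)$. As a uniform limit of maps isotopic to the identity, $f$ preserves the free homotopy class of every loop. So $\vartheta\circ f-\vartheta$ has a continuous lift $E_f:Y\to\R$, unique up to an additive integer. Outside the support of $f$, this lift is locally constant. Since $Y$ is connected, $E_f$ takes all of its values on a compact neighbourhood of the support, and so it is bounded.

Let $\omega(f)<\infty$ be the diameter of the set $E_f(\mathrm{Fix}\,f)\subset\Z$, with $\omega(f)=0$ if $f$ has no fixed point. Up to an additive constant,
$$E_{hfh^{-1}}\circ h=E_f+E_h\circ f-E_h .$$
The last two terms cancel on $\mathrm{Fix}\,f$, so $\omega$ is conjugation invariant. It suffices to show that, for every $k$, the set $\{\omega\geq k\}$ has nonempty interior. Indeed, a dense conjugacy class would then meet all of these sets, which is impossible because $\omega$ is finite and constant on it.

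\textbf{Stable fixed points.} Choose a smooth loop, based at a point $w_0$, on which $\vartheta$ has degree at least $k+2$. Choose a point $w_1$ off this loop. The value of a contact vector field at a point can be prescribed arbitrarily through the $1$-jet of its Hamiltonian. So there is a contact isotopy, compactly supported away from $w_1$, which carries $w_0$ around the loop.

Choose small closed Darboux balls $V_0,V_1$ centred at $w_0,w_1$, such that each $\vartheta(V_i)$ lies in an arc of length less than $1/4$. Follow the isotopy by cut-offs of the contractions $(x,y,z)\mapsto(\lambda x,\lambda y,\lambda^2z)$ in disjoint Darboux charts at $w_0$ and $w_1$. If the balls, and then $\lambda$, are small enough, we obtain $f\in\Cont(Y)$ with
$$f(V_i)\subset\operatorname{int}V_i,\qquad E_f(w_0)-E_f(w_1)\geq k+2 .$$

Every $g\in\ContH(Y)$ sufficiently close to $f$ satisfies $g(V_i)\subset V_i$. It also satisfies $E_g(w_0)-E_g(w_1)\geq k+1$, as one sees by comparing the two lifts along a fixed path from $w_1$ to $w_0$. By Brouwer's theorem, $g$ has a fixed point in each $V_i$. On the connected set $V_i$, the function $E_g$ stays within $1/4$ of $\Z$, and hence within $1/4$ of a single integer. So its values at the two fixed points differ by at least $k$, and $\omega(g)\geq k$.
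\end{proof}

\end{document}
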